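\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Lemma]{Remark}
\newenvironment{Proof}{{\sc Proof.}\ }{~\rule{1ex}{1ex}\vspace{0.5truecm}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Lifting projective modules modulo a trace ideal]{A short proof that projective modules\\ lift modulo a trace ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herbera and P\v r\'\i hoda proved that, if $I$ is the trace ideal of a projective right module over a ring $R$, then every projective right $R/I$-module lifts to a projective $R$-module. We give a short elementary proof of their theorem, including the assertions on the trace and on countable generation. The lifting is obtained from the kernel of a single epimorphism onto a free module, so no direct limit and no projectivity criterion is needed.

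A second kernel construction gives a direct proof of the characterization of the ideals that are traces of projective modules.
\end{abstract}

\maketitle

Whitehead \cite{whitehead} showed how to build a countably generated projective module with a prescribed trace ideal as a direct limit of finitely generated free modules. P\v r\'\i hoda \cite[Lemma~2.6]{fair} adapted that construction to lift projective modules modulo idempotent ideals in the noetherian setting. The general lifting theorem is due to Herbera and P\v r\'\i hoda \cite[Theorem~3.1 and Corollary~3.2]{traces}. It says that if $R$ is any ring and $I$ is the trace of a projective right $R$-module $Q$, then every projective right $R/I$-module $P'$ is isomorphic to $P/PI$ for a projective $R$-module $P$. The trace of $P$ can be taken to be the preimage of the trace of $P'$, and $P$ can be taken countably generated when $Q$ and $P'$ are.

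The proof in \cite{traces} has three ingredients. The first is Whitehead's criterion for a direct limit of free modules to be projective, which is derived there from the Mittag-Leffler condition of Raynaud and Gruson \cite{RG}. The second is a description of $I$ by ascending chains of finitely generated left ideals with compatible generators. The third is an inductive construction of block matrices that merges such a chain with a direct system for $P'$. A further reduction handles the case in which $Q$ or $P'$ is not countably generated. The later papers \cite{HPW, AHP, big} rely on the theorem and quote it from \cite{traces}, and we know of no other proof in the literature.

In Theorem~\ref{lifting} we prove the full statement with none of these ingredients. The idea is to present $P'$ as the kernel of an onto endomorphism of a free $R/I$-module. A lifting of this endomorphism to $R$ need not be onto, but it becomes so once copies of $Q$ are added to its domain. The new map splits because its target is free, and the added copies vanish modulo $I$. Its kernel is therefore a projective module that lifts $P'$. The argument is the same in every infinite cardinality, and it uses only the three basic properties of traces proved in section~\ref{sectiontrace}.

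The two devices involved are known. The presentation of $P'$ comes from the Eilenberg swindle, cf.~\cite{bass}; Freyd \cite{freyd} used an argument of this kind to split idempotents in additive categories with countable coproducts in which retracts have complements. Adding negligible summands to correct a map goes back at least to Heller's description of stable isomorphisms \cite{heller}. The closest precedent is a proof by \'Alvarez, Herbera and P\v r\'\i hoda \cite[Theorem~1.9(ii)]{AHP}, which follows \cite[Lemma~2.5]{fair}. There, a lifting of an isomorphism is completed to an epimorphism by copies of $Q$, in order to show that countably generated liftings are \emph{unique} after adding $Q^{(\N)}$; their existence is quoted from \cite{traces}. Our observation is that the same step, applied to the epimorphism given by the swindle, proves \emph{existence}.

In section~\ref{sectionchar}, which is not needed for the lifting theorem, we use another kernel to recover the characterizations of trace ideals in \cite[Theorem~2.5]{whitehead} and \cite[Propositions~2.4 and~2.6]{traces}. We do not revisit the results of \cite{traces} on semilocal rings, fair sized modules and FCR-algebras.

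\section{On the trace ideal of a projective module}\label{sectiontrace}

Rings are associative and unital, modules are right modules, and ideals are two-sided unless we say otherwise. The trace of an $R$-module $M$ is the ideal
\[\Tr(M)=\Tr_R(M)=\sum_{f\in\Hom_R(M,R)}f(M).\]
Clearly $\Tr(M\oplus N)=\Tr(M)+\Tr(N)$. For an infinite cardinal $\kappa$, a module is \emph{$\kappa$-generated} if it can be generated by at most $\kappa$ elements.

When an ideal $I$ is fixed we write $\overline{M}=M/MI$, and $\overline{f}$ for the map induced by a homomorphism $f$. Reduction modulo $I$ is an additive functor, so it preserves split exact sequences.

The following facts are standard. We include their proofs to keep the argument self-contained.

\begin{Lemma}\label{basic}
Let $Q$ be a projective $R$-module, and set $I=\Tr(Q)$. Then:
\begin{itemize}
\item[(i)] $QI=Q$.
\item[(ii)] For any $R$-module $M$, each element of $MI$ is in the image of a homomorphism $Q^n\to M$ for some $n\ge 1$.
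\item[(iii)] For any ideal $K$ of $R$, $\Tr_{R/K}(Q/QK)=(I+K)/K$.
\end{itemize}
\end{Lemma}

\begin{Proof}
$(i)$. If $(q_i,\omega_i)$ is a dual basis of $Q$, then $q=\sum_i q_i\omega_i(q)\in QI$ for any $q\in Q$.

$(ii)$. An element of $MI$ has the form $\sum_{j=1}^n m_jf_j(q_j)$ with $m_j\in M$, $q_j\in Q$ and $f_j\in\Hom_R(Q,R)$. It is in the image of the map $(x_1,\dots,x_n)\mapsto\sum_j m_jf_j(x_j)$.

$(iii)$. Every homomorphism $Q\to R$ induces a homomorphism $Q/QK\to R/K$. Since $Q$ is projective, every homomorphism $Q/QK\to R/K$ arises in this way.
\end{Proof}

\section{Lifting a projective module as a kernel}\label{sectionlifting}

For $\kappa=\aleph_0$ the next statement is \cite[Theorem~3.1]{traces}. Any two modules are $\kappa$-generated for $\kappa$ large enough, so it also contains \cite[Corollary~3.2]{traces}.

\begin{Th}\label{lifting}
Let $R$ be a ring and $\kappa$ an infinite cardinal. Let $Q$ be a $\kappa$-generated projective $R$-module with trace $I$. For any $\kappa$-generated projective $R/I$-module $P'$ there is a $\kappa$-generated projective $R$-module $P$ such that
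\[P/PI\cong P',\qquad I\subseteq\Tr(P)\qquad\text{and}\qquad \Tr(P)/I=\Tr_{R/I}(P').\]
\end{Th}

\begin{Proof}
Set $F=R^{(\kappa)}$, and choose $C$ with $P'\oplus C\cong\overline{F}$. As $\kappa$ is infinite,
\[\overline{F}\cong\overline{F}^{(\N)}\cong (P')^{(\N)}\oplus C^{(\N)},\]
and hence $\overline{F}\cong P'\oplus\overline{F}$. Thus $\overline{F}$ has an onto endomorphism with kernel isomorphic to $P'$. Since $F$ is free, this endomorphism is $\overline{v}$ for some $v\colon F\to F$.

Because $\overline{v}$ is onto, each of the $\kappa$ basis elements of $F$ is the sum of an element of $v(F)$ and an element of $FI$. Applying Lemma~\ref{basic}(ii) to these elements of $FI$, we get a homomorphism $a\colon Q^{(\kappa)}\to F$ whose image contains all of them. Then $(v,a)\colon F\oplus Q^{(\kappa)}\to F$ is onto. Let $P_0$ be its kernel. The exact sequence
\[0\longrightarrow P_0\longrightarrow F\oplus Q^{(\kappa)}\xrightarrow{\ (v,a)\ }F\longrightarrow 0\]
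splits because $F$ is free, so $P_0$ is projective and $\kappa$-generated. Being split, the sequence stays exact modulo $I$. By Lemma~\ref{basic}(i), $Q^{(\kappa)}$ vanishes modulo $I$, so we obtain
\[0\longrightarrow\overline{P_0}\longrightarrow\overline{F}\xrightarrow{\ \overline{v}\ }\overline{F}\longrightarrow 0.\]
Therefore $\overline{P_0}\cong P'$.

Finally, set $P=P_0\oplus Q$. This is a $\kappa$-generated projective module with $\overline{P}\cong P'$ and $I\subseteq\Tr(P)$. By Lemma~\ref{basic}(iii), applied to $P$ and the ideal $I$, $\Tr(P)/I=\Tr_{R/I}(P')$.
\end{Proof}

\section{A kernel with prescribed trace ideal}\label{sectionchar}

In the previous section the module $Q$ was given. To decide whether an ideal $I$ is a trace, such a module has to be constructed. We obtain it as the kernel of an onto endomorphism of a free module that reduces to the identity modulo $I$. As in \cite{whitehead} and \cite{traces}, the starting data are finitely generated left ideals $J$ with $IJ=J$. The proof of $(i)\Rightarrow(ii)$ below is the dual basis argument of \cite[Lemma~2.5]{traces}.

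\begin{Prop}\label{char}
Let $I$ be an ideal of a ring $R$, and let $\kappa$ be an infinite cardinal. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $I$ is the trace of a $\kappa$-generated projective $R$-module.
\item[(ii)] $I=\sum_{\lambda}J_\lambda R$ for a family of at most $\kappa$ finitely generated left ideals $J_\lambda$ such that $IJ_\lambda=J_\lambda$.
\end{itemize}
\end{Prop}

\begin{Proof}
$(i)\Rightarrow(ii)$. Let $I=\Tr(P)$, where $P$ is $\kappa$-generated and projective with dual basis $(p_i,\omega_i)$. For $p\in P$ consider the left ideal $J_p=\{f(p)\mid f\in\Hom_R(P,R)\}$. The equality $f(p)=\sum_i f(p_i)\omega_i(p)$ shows that $J_p$ is generated by the finitely many nonzero $\omega_i(p)$, and that $IJ_p=J_p$. If $p$ runs through a set of generators of $P$, then $I=\sum_p J_pR$.

$(ii)\Rightarrow(i)$. For each $\lambda$, let $x_\lambda=(x_{\lambda j})_j\in F_\lambda=R^{n_\lambda}$ be a column whose entries generate $J_\lambda$. Since $J_\lambda=IJ_\lambda=\sum_j Ix_{\lambda j}$, there is a square matrix $c_\lambda$ with entries in $I$ such that $c_\lambda x_\lambda=x_\lambda$. Set $F=\bigoplus_\lambda F_\lambda^{(\kappa)}$, and let $c\colon F\to F$ act as $c_\lambda$ on each copy of $F_\lambda$. Then $F$ is free and $\kappa$-generated, $c(F)\subseteq FI$, and the submodule $X=\Ker(1-c)$ contains every copy of every $x_\lambda$.

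We claim that there is an endomorphism $f$ of $F$ such that
\begin{equation}\label{cover}
f(F)\subseteq FI\qquad\text{and}\qquad c(F)\subseteq f(X).
\end{equation}
Indeed, $I=\sum_\lambda IJ_\lambda R$, so $FI=\sum_\lambda (FI)J_\lambda R$. An element of $(FI)J_\lambda$ has the form $\sum_j y_jx_{\lambda j}$ with $y_j\in FI$, that is, it equals $g(x_\lambda)$ for a homomorphism $g\colon F_\lambda\to FI$. Hence $c(F)$ is generated by at most $\kappa$ elements, each of which is a finite sum of terms $g(x_\lambda)r$ with $r\in R$. Reserve a different copy of $F_\lambda$ for each term, define $f$ to be the corresponding $g$ on that copy, and let $f$ be zero on the remaining copies. This proves the claim.

Let $H=\bigoplus_{n\ge 0}F$, with canonical inclusions $\varepsilon_n\colon F\to H$, and put $\varepsilon_{-1}=0$. Define $v\colon H\to H$ by
\[v\varepsilon_n=\varepsilon_n(1-c)+\varepsilon_{n-1}f\qquad(n\ge 0).\]
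If $x\in X$ then $v\varepsilon_{n+1}(x)=\varepsilon_nf(x)$. So, by (\ref{cover}), $v(H)$ contains $\varepsilon_nc(F)$ for every $n$. The equality $\varepsilon_n=v\varepsilon_n+\varepsilon_nc-\varepsilon_{n-1}f$ now gives $\varepsilon_n(F)\subseteq v(H)$ by induction on $n$. Thus $v$ is onto, hence split, and $P=\Ker v$ is projective and $\kappa$-generated.

Since $c$ and $f$ take values in $FI$, the map $\overline{v}$ is the identity. Therefore $\overline{P}\cong\Ker\overline{v}=0$, so $P=PI$ and $\Tr(P)\subseteq I$. On the other hand $\varepsilon_0(X)\subseteq P$. Restricting the coordinate maps $H\to R$ to $P$, we see that $\Tr(P)$ contains the entries of every $x_\lambda$. Hence $\Tr(P)=I$.
\end{Proof}

A family with a single member gives Whitehead's result \cite{whitehead}: if $I=I^2$ and ${}_RI$ is finitely generated, then $I$ is the trace of a countably generated projective right module. The formulations in \cite{traces} also follow.

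\begin{Cor}\emph{(\cite[Propositions~2.4 and~2.6]{traces})}\label{chains}
Let $I$ be an ideal of a ring $R$.
\begin{itemize}
\item[(1)] $I$ is the trace of a projective module if and only if, for each finite subset $Y$ of $I$, there are finitely generated left ideals $J$ and $J'$ with $Y\subseteq J\subseteq J'\subseteq I$ and $J'J=J$.
\item[(2)] $I$ is the trace of a countably generated projective module if and only if $I=\bigcup_{n\ge1}J_nR$ for finitely generated left ideals $J_1\subseteq J_2\subseteq\cdots$ with $J_{n+1}J_n=J_n$ for all $n$.
\end{itemize}
\end{Cor}

\begin{Proof}
If $J'J=J$ and $J'\subseteq I$, then $IJ=J$. So both conditions are sufficient by Proposition~\ref{char}.

Conversely, assume that $I$ is the trace of a projective module. Let $\mathcal{S}$ be the set of finitely generated left ideals $J$ with $IJ=J$. Its members lie in $I$, and it is closed under finite sums and under $J\mapsto Jr$ for $r\in R$. By Proposition~\ref{char}, it follows that each finite subset of $I$ lies in a member of $\mathcal{S}$. Given $J\in\mathcal{S}$, take a column $x$ of generators of $J$ and a matrix $c$ over $I$ with $cx=x$. Choose $J'\in\mathcal{S}$ containing the entries of $x$ and of $c$. Then $J\subseteq J'$ and $J'J=J$, which proves $(1)$.

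If the projective module is countably generated, Proposition~\ref{char} gives $I=\sum_{n\ge1}L_nR$ with $L_n\in\mathcal{S}$. Set $J_1=L_1$ and $J_{n+1}=J_n'+L_{n+1}$, where $J_n'$ is chosen for $J_n$ as above. This chain satisfies $(2)$.
\end{Proof}

\end{document}
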